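# Terminal temperature and size-independent relaxation of melting vortex matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantized vortices in a superfluid film realize the two-dimensional one-component plasma (OCP), and a crystal of 19 vortices has been observed to melt under friction and noise [1]. The theory accompanying that experiment predicts heating to infinite temperature. Here we prove that the same model instead converges, for every vortex number $N$, to an exact OCP state whose coupling $\Gamma$ is the ratio of friction to diffusivity. We then bound the relaxation rate independently of $N$. To our knowledge such bounds were previously confined to $\Gamma\le2$. We establish one for every $\Gamma<2.1$, using an exact Pauli inequality for particles that carry flux. We also establish one at the strongly correlated couplings $\Gamma=4$ and $\Gamma=6$, by transferring the recently obtained Laughlin spectral gaps to the classical plasma. At all these couplings the vortex matter has no hexatic order and no angular crystalline order at its edge.

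---

The two-dimensional OCP consists of $N$ equal charges that repel logarithmically in a neutralizing background. In suitable length units its equilibrium distribution is

$$
d\mu_\Gamma\propto e^{-U}\prod_j d^2\zeta_j,\qquad U=\sum_j|\zeta_j|^2-\Gamma\ln|\Delta|,\qquad \Delta=\prod_{j<k}(\zeta_j-\zeta_k). \tag{1}
$$

The model is solvable at the Ginibre point $\Gamma=2$. Expansions about this point indicate that oscillating correlations and a density overshoot at the edge first appear above it [2,3]. At $\Gamma=4$ and $6$, Eq. (1) is the probability density of a Laughlin state [4].

Neely *et al.* [1] built an OCP simulator from like-signed vortices in a Bose–Einstein condensate. They fitted the melting cluster to equilibrium distributions, reaching a coupling of about 4.8, and reported angular order that persisted at the edge. Their scaling solution is exact for a noiseless crystal, while the evidence for equilibration with noise is experimental and numerical. For larger simulators one needs to know which state the dynamics selects, and whether the relaxation slows as $N$ grows.

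The second question concerns the spectral gap of the plasma's Langevin dynamics. Bolley, Chafaï and Fontbona proved that the gap is positive for each $N$ and asked about its uniformity [5]. Uniform bounds are now known at mean-field coupling $\Gamma\sim1/N$ [6,7]. Suzuki and Chafaï found the sharp gap at $\Gamma=2$ [8,9]. Closest to our work, Boursier and Leblé used holomorphic projection to obtain a uniform Poincaré inequality and a fluid phase [10]. The standard estimate behind that method [11] requires a curvature condition that fails at every particle collision once $\Gamma>2$. Here we give two ways past this obstruction.

*Terminal State of the Melting —* We consider the stochastic point vortex model [1,12] in the unbounded plane,

$$
dz_j=(1-i\alpha)v_j\,dt+\sqrt{2\eta}\,dW_j,\qquad v_j=i\sum_{k\ne j}\frac1{\bar z_j-\bar z_k}, \tag{2}
$$

with $\alpha,\eta>0$. The real and imaginary parts of the $W_j$ are independent standard Brownian motions. Following the noiseless scaling of Refs. [1,13], fix any $t_0>0$ and set

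$$
\lambda=(1+t/t_0)^{1/2},\qquad s=\ln\lambda,\qquad \zeta_j=\frac{e^{-is/\alpha}z_j}{\lambda\sqrt{4\eta t_0}}. \tag{3}
$$

With gradients written as complex numbers and new standard noises $\widetilde W_j$, Eq. (2) becomes exactly

$$
d\zeta_j=-\tfrac12(1+i/\alpha)\nabla_jU\,ds+d\widetilde W_j,\qquad \Gamma=\alpha/\eta. \tag{4}
$$

**Result 1.** *For every $N\ge2$, every $\alpha,\eta>0$ and any distinct initial positions, the law of $\zeta$ converges in total variation to $\mu_{\alpha/\eta}$.*

This corrects the long-time prediction of Ref. [1], where noise was argued to dominate because the velocities decay as $\lambda^{-1}$. Relative to the size of the cluster, friction and diffusion both act at rates proportional to $\lambda^{-2}$, so neither wins. The fitted parameters of that experiment give $\Gamma\approx2.3$ with our noise normalization, or $\Gamma\approx4.5$ with the normalization $\langle|dW_j|^2\rangle=dt$ printed there. In both cases the terminal coupling exceeds 2.

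*Relaxation Beyond the Ginibre Point —* Our main result is the following.

**Result 2.** *Let $\Gamma\in(0,2.1)\cup\{4,6\}$. There is a constant $\gamma>0$, independent of $N$, such that every permutation-symmetric Lipschitz function $f$ satisfies*

$$
\operatorname{Var}_{\mu_\Gamma}f\le\frac1{2\gamma}\int|\nabla f|^2\,d\mu_\Gamma . \tag{5}
$$

*One may take $\gamma=1$ for $\Gamma\le2$, and $\gamma=1-10(\Gamma-2)$ for $2<\Gamma<2.1$. If $\alpha/\eta=\Gamma$ and $\zeta$ initially has a symmetric density $q_0\in L^2(\mu_\Gamma)$ relative to $\mu_\Gamma$, then*

$$
\|q_t-1\|_{L^2(\mu_\Gamma)}\le(1+t/t_0)^{-\gamma/2}\,\|q_0-1\|_{L^2(\mu_\Gamma)}. \tag{6}
$$

The range $\Gamma\le2$ follows from the method of Refs. [8–10] and is included for completeness. The center of mass shows that $\gamma$ can never exceed 1. Admissible initial states include a thermal crystal at any coupling $\Gamma_0>\Gamma$, since a suitable $t_0$ makes $q_0\propto e^{-(\Gamma_0/\Gamma-1)U}$, which is bounded. The exponent in Eq. (6) is independent of $N$, although the initial distance generally is not.

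The two proofs, given in the Methods, use different mechanisms. At $\Gamma=2+2\varepsilon$ we represent the plasma by fermions that each carry a fraction $\varepsilon$ of a flux quantum. The unfavorable curvature becomes a contact attraction between one tagged particle and all the others. A Pauli inequality that survives the attached flux limits the total binding energy to $20\varepsilon$, which is less than the unit cyclotron gap.

At $\Gamma=4$ and $6$ we use the quantum Hall pseudopotential gap [14–17]. The difficulty is to control that interaction by classical gradients, even though distant charges can exert an arbitrarily large strain on a pair. An integration by parts removes the strain.

*Order in the Bulk and at the Droplet Edge —* Equation (5) constrains the order parameters used to diagnose melting. The connected structure factor obeys

$$
\frac1N\operatorname{Var}\sum_je^{i\mathbf k\cdot\boldsymbol\zeta_j}\le\frac{k^2}{2\gamma}. \tag{7}
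$$

For the total bond-orientational order $\Psi_6$, defined in the Methods, we find $\langle|\Psi_6|^2\rangle\le CN$. The hexatic susceptibility therefore stays bounded, whereas it diverges in both a crystal and a hexatic.

To examine the edge, let $N_R$ count the vortices within unit distance of a circle of radius $R\ge2$, and put $w(x)=\max(1-|x|,0)$. For each integer $l\ne0$, rotation invariance and Eq. (5) give

$$
\Big\langle\Big|\sum_jw(|\zeta_j|-R)\,e^{il\arg\zeta_j}\Big|^2\Big\rangle\le\frac{\langle N_R\rangle}{2\gamma}\Big[1+\frac{l^2}{(R-1)^2}\Big]. \tag{8}
$$

A frozen ring would produce a signal of order $N_R^2$ at $l\sim R$. At the couplings of Result 2, angular order of the kind seen in Ref. [1] therefore cannot become long-ranged in a large equilibrium droplet. Radial layering near the edge [18] is not excluded.

*Discussion and outlook —* Friction and noise turn a freely expanding vortex cluster into an exact sampler of the OCP, with a temperature set by $\eta/\alpha$. No rotating thermal cloud is needed, provided the walls remain negligible. At the couplings of Result 2 the relaxation exponent stays bounded away from zero as $N\to\infty$, and the terminal state is a fluid.

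Result 2 does not cover the other couplings between 2.1 and 6, which include the two estimates above for the existing experiment. There we have only Result 1. The proof for $\Gamma<2.1$ does not use the Laughlin gap. The cases $\Gamma=4$ and $6$ use the cited inequality (19), and we have not evaluated their constants. Filling the intervening ranges is the natural next step.

## Methods

### A. Scaled dynamics

Put $\ell=\lambda\sqrt{4\eta t_0}$, so that $ds=2\eta\,dt/\ell^2$. The drift in Eq. (2) is $(\alpha+i)\nabla_j\ln|\Delta|$. It is rotation covariant and homogeneous of degree $-1$, which gives Eq. (4).

The part of the drift proportional to $i/\alpha$ is divergence free and tangent to the level sets of $U$. Since $\ln|\Delta|$ is harmonic away from collisions, the generator satisfies $\mathcal LU=2N-\frac12|\nabla U|^2\le2N$. The function $U$ is bounded below and diverges at collisions and at infinity. The process therefore exists for all times, as does the process with $i/\alpha$ replaced by $-i/\alpha$.

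Kill both processes on leaving $\{U<K\}$, with $K$ a regular value. Their semigroups are mutually adjoint in $L^2(\mu_\Gamma)$, and each satisfies

$$
\frac d{ds}\|P^K_sf\|^2=-\|\nabla P_s^Kf\|^2.
$$

As $K\to\infty$, adjointness and conservation of probability show that $\mu_\Gamma$ is invariant. Applying Eq. (5) before taking this limit gives, for bounded symmetric $f$,

$$
\operatorname{Var}P_sf+2\gamma\int_0^s\operatorname{Var}P_rf\,dr\le\operatorname{Var}f.
$$

By the semigroup property, $\operatorname{Var}P_sf\le e^{-2\gamma s}\operatorname{Var}f$. This extends to $L^2$ and also holds for the adjoint, which proves Eq. (6).

Reference [5] proves Eq. (5) for every $\Gamma>0$ with an $N$-dependent constant, for all smooth functions compactly supported away from collisions. The same argument therefore gives $L^2$ convergence at every $\Gamma$, with no symmetry assumption. By ellipticity the law has a density at any positive time. Approximating it in $L^1$ by bounded densities proves Result 1.

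### B. Reduction to holomorphic approximation

From now on $z_j$ denotes the scaled coordinates, $z_{jk}=z_j-z_k$, and $C$ denotes constants independent of $N$. It suffices to prove Eq. (5) for real symmetric $f\in C_c^\infty(\mathbb C^N)$.

We use the holomorphic approximation idea of Refs. [8–10]. Let $\mu$ be a probability measure invariant under global rotations, and let $H\in L^2(\mu)$ be entire with mean zero. Averaging over rotations gives $H(0)=0$ and $\int H^2d\mu=0$, so $\|\operatorname{Re}H\|=\|\operatorname{Im}H\|$. For $f_0=f-\langle f\rangle$ it follows that

$$
\|f_0\|\le\|f_0-\operatorname{Re}H\|+\|\operatorname{Im}H\|\le\sqrt2\,\|f_0-H\|.
$$

Hence

$$
\operatorname{Var}_\mu f\le2\inf_{H\text{ entire}}\|f-H\|^2_{L^2(\mu)}. \tag{9}
$$

### C. A Pauli inequality for particles carrying flux

Kinetic energy bounds for anyons are known [19], but we need a good explicit constant in an arbitrary external field. Our argument combines the cancellation of external phases in a T-junction exchange [20] with a momentum cutoff in the spirit of Li and Yau [21].

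Let $\psi(x,Y)$ be smooth, compactly supported and antisymmetric in $n$ planar positions, where $Y$ lists the last $n-1$. Let $u=h(x)\psi$, with $h$ real, smooth and square integrable. For $0<\varepsilon\le1/20$ and any smooth real $\mathbf A_0$, define

$$
\mathbf A=\mathbf A_0(x)+\sum_{y\in Y}\mathbf a(x-y),\qquad\mathbf a(x)=-\varepsilon\,(1-e^{-L|x|^2})\nabla\arg x .
$$

We claim that for large $L$ and every $\Lambda>0$,

$$
\frac n4\|(\nabla_x-i\mathbf A)u\|^2\ge\Lambda n\|u\|^2-\frac{3\Lambda^2\|\psi\|^2}{[2-\frac94(\varepsilon+\delta_L)]^2}\int\frac{h^2}{\pi}. \tag{10}
$$

Here $\delta_L$ depends only on $L,\varepsilon,\Lambda$ and tends to zero as $L\to\infty$.

*Adding a particle.* Fix an origin $o$, and let $\Theta(x,y)$ be the integral of $\mathbf a(\cdot-y)$ along the segment from $o$ to $x$. For an orbital $\phi$, consider

$$
T=\overline{\phi(x_0)}\;e^{i\sum_{l=1}^n\Theta(x_0,x_l)}\,\psi(x_1,\dots,x_n).
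$$

The squared norm of its antisymmetrization is a positive multiple of $\|T\|^2-n\langle T,T^{01}\rangle$, where $T^{01}$ has $x_0$ and $x_1$ exchanged. Therefore

$$
n\int dY\iint Q_L(x,y)\,\overline{w(x,Y)}\,w(y,Y)\,dx\,dy\le\|\phi\|^2\|\psi\|^2, \tag{11}
$$

where

$$
Q_L=e^{i\Theta(x,y)-i\Theta(y,x)},\qquad w=\phi(x)\,e^{-i\sum_{y\in Y}\Theta(x,y)}\psi(x,Y).
$$

Let $\varphi\in(0,2\pi)$ be the angle from $y-o$ to $x-o$. The angles of the triangle $oxy$ sum to $\pi$, so $Q_L\to Q_\infty=e^{-i\varepsilon(\varphi-\pi)}$ almost everywhere. On the circle with normalized measure, convolution with $Q_\infty$ has eigenvalues $\sin(\pi\varepsilon)/[\pi(\varepsilon-l)]$, $l\in\mathbb Z$. The lowest occurs at $l=1$. If $\Pi_0$ projects onto constants, then

$$
Q_\infty\ge S(\Pi_0-\varepsilon),\qquad S=\frac{\sin\pi\varepsilon}{\pi\varepsilon(1-\varepsilon)}\ge1. \tag{12}
$$

*Counting slow particles.* Take $g(x)=\frac2{\pi R^2}(1-|x|^2/R^2)_+$, for which

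$$
\int g=1,\qquad\int|x|^2g=\frac{R^2}3,\qquad\int g^2=\frac4{3\pi R^2}.
$$

Define the transported function $u^o(x)=e^{-i\int_o^x\mathbf A}u(x)$ and its average $Gu(o)=\int g(x-o)u^o(x)\,dx$. Choose $\phi=g(x-o)h(x)e^{-i\int_o^x\mathbf A_0}$, so that $w=g(x-o)u^o$.

Let $\delta^2=\iint|Q_L-Q_\infty|^2g(x-o)g(y-o)$. This is independent of $o$, depends on $L$ and $R$ only through $LR^2$, and vanishes as $LR^2\to\infty$. By Eq. (12) and Cauchy–Schwarz, the double integral in Eq. (11) is at least

$$
S|Gu(o)|^2-(S\varepsilon+\delta)\int g(x-o)|u(x)|^2dx.
$$

Integrating over $o$ and using $S\ge1$ gives

$$
n\|Gu\|^2\le(\varepsilon+\delta)\,n\|u\|^2+\frac{4\|\psi\|^2}{3R^2}\int\frac{h^2}\pi. \tag{13}
$$

*Comparison with the kinetic energy.* Integrating the covariant derivative along each segment gives

$$
\|u\|^2-\operatorname{Re}\langle u,Gu\rangle=\frac12\int dY\iint g(x-o)\,|u^o(x)-u(o)|^2\le\frac{R^2}{12}\|(\nabla_x-i\mathbf A)u\|^2.
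$$

Now insert $\operatorname{Re}\langle u,Gu\rangle\le\frac13\|u\|^2+\frac34\|Gu\|^2$ and Eq. (13). Let $\delta_L$ be the supremum of $\delta$ over $R^2\ge1/\Lambda$, and choose $R^2=[2-\frac94(\varepsilon+\delta_L)]/\Lambda$. This yields Eq. (10).

### D. Couplings below 2.1

Write $\Gamma=2+2\varepsilon$ and $E_1(x)=\int_x^\infty e^{-y}dy/y$. We use the standard bound $E_1(x)\le e^{-x}\ln(1+1/x)$. For $L>1$, smooth the interaction by setting

$$
\Phi=\sum_j|z_j|^2-\varepsilon\sum_{j<k}p(|z_{jk}|^2),\qquad p(\tau)=\ln\tau+E_1(L\tau).
$$

Then $\partial\bar\partial\,p(|z|^2)=Le^{-L|z|^2}\equiv v(z)$. Since $\tau\le e^{p}\le\tau+1/L$, the weights $|\Delta|^2e^{-\Phi}$ converge in $L^1$ to $e^{-U}$. It is enough to prove Eq. (5) for these weights at large $L$.

*Reduction to a tagged particle.* Define $\bar D_j=\bar\partial_j+\frac12\bar\partial_j\Phi$ and $D_j=\partial_j-\frac12\partial_j\Phi=-\bar D_j^\dagger$. In each variable, and for any smooth real $\Phi$, integration by parts gives

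$$
\|D\psi\|^2=\|\bar D\psi\|^2+\int B|\psi|^2,\qquad\|\bar D\psi\|^2=\frac14\|(\nabla-i\mathbf A)\psi\|^2-\frac12\int B|\psi|^2. \tag{14}
$$

Here $B=\partial\bar\partial\Phi$, $\mathbf A=\frac12(-\partial_y\Phi,\partial_x\Phi)$, and norms refer to Lebesgue measure. For a smooth compactly supported form $\omega=\sum_j\omega_jd\bar z_j$, the Bochner–Kodaira identity reads

$$
\mathcal E(\omega)\equiv\Big\|\sum_jD_j\omega_j\Big\|^2+\sum_{j<k}\|\bar D_j\omega_k-\bar D_k\omega_j\|^2=\sum_{j,k}\Big[\|\bar D_k\omega_j\|^2+\int(\partial_j\bar\partial_k\Phi)\,\omega_j\bar\omega_k\Big].
$$

Suppose $\mathcal E(\omega)\ge\gamma\|\omega\|^2$ for all such forms that are odd under particle exchange. Hörmander's duality argument [11] applies within this symmetry class, because cutoff and mollification can be chosen to respect it. For $\Psi=f\Delta e^{-\Phi/2}$ it provides an antisymmetric $\Psi_1$ with

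$$
\bar D_j\Psi_1=\bar D_j\Psi,\qquad\|\Psi_1\|^2\le\gamma^{-1}\sum_j\|\bar D_j\Psi\|^2.
$$

The function $e^{\Phi/2}(\Psi-\Psi_1)$ is entire and antisymmetric, so it equals $\Delta H$ with $H$ entire. Since $\sum_j|\bar\partial_jf|^2=|\nabla f|^2/4$, Eq. (9) then gives Eq. (5).

For $\varepsilon\le0$ the matrix $\partial_j\bar\partial_k\Phi$ is at least the identity, and $\gamma=1$ follows.

Now let $0<\varepsilon<1/20$. The off-diagonal entries of the matrix are $\varepsilon v(z_{jk})$. Using $2|\omega_j\omega_k|\le|\omega_j|^2+|\omega_k|^2$ and Eq. (14), we get $\mathcal E(\omega)\ge\sum_j\mathcal Q_j(\omega_j)$, where

$$
\mathcal Q_1(\psi)=\|D_1\psi\|^2+\sum_{k\ge2}\Big[\|\bar D_k\psi\|^2-\varepsilon\int v(z_{k1})|\psi|^2\Big] \tag{15}
$$

and the other $\mathcal Q_j$ are analogous. It remains to show that $\mathcal Q_1(\psi)\ge(1-20\varepsilon)\|\psi\|^2$ for $\psi$ antisymmetric in $z_2,\dots,z_N$.

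*Removing the contact attraction.* We insert auxiliary weights in Eq. (14), a device familiar from twisted $\bar\partial$ estimates [22]. As functions of $\tau=|z|^2$, define

$$
\sigma=e^{-\varepsilon[E_1(\tau)-E_1(L\tau)]},\qquad\xi=\frac1\sigma-1,\qquad b=\varepsilon e^{-\tau},\qquad P=\tau(\ln\sigma)'=b-\varepsilon e^{-L\tau}.
$$

These are smooth, with $0<\sigma<1$, $0\le P\le b$ and $\partial\bar\partial\ln\sigma=\varepsilon v-b$. A subscript $k$ denotes evaluation at $z_{k1}$.

For the tagged particle put $\sigma_*=\prod_{k\ge2}\sigma_k$. Apply the first identity in Eq. (14) to $\sigma_*^{1/2}\psi$, with potential $\Phi+\ln\sigma_*$. Since $1-\sum_l(1-\sigma_l)\le\sigma_*\le\sigma_k$ for every $k$,

$$
\|D_1\psi\|^2\ge\int\sigma_*\Big(1-\sum_kb_k\Big)|\psi|^2\ge\|\psi\|^2-\sum_k\int(\xi_k+b_k)\,\sigma_k|\psi|^2. \tag{16}
$$

Next fix $k\ge2$ and drop that subscript. Put $\beta=\varepsilon\sum_{l\ne1,k}v(z_{kl})\ge0$. The $k$th bracket in Eq. (15) equals $\|D\psi\|^2-\int(1-\beta)|\psi|^2$. Set

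$$
c=\frac65,\qquad\theta=\frac{24}5\,b,\qquad J(\tau)=c\int_0^\tau\xi,\qquad a=\partial\bar\partial J=c\,[\xi-P(1+\xi)].
$$

Completing a square gives, pointwise,

$$
|D\psi|^2\ge\sigma|(D-\partial J)\psi|^2-c^2\tau\xi(1+\xi)\,\sigma|\psi|^2.
$$

Let $D',\bar D'$ be the operators for the potential $\Phi'=\Phi+\ln\sigma+2J$, whose field is $B'=1-\beta-b+2a$. The first identity in Eq. (14) gives

$$
\int\sigma|(D-\partial J)\psi|^2=\|\bar D'(\sigma^{1/2}\psi)\|^2+\int B'\sigma|\psi|^2.
$$

Insert the weight $\theta\le1$ into the first term on the right. Then apply the second identity to $u=(\theta\sigma)^{1/2}\psi$, with potential $\Phi'-\ln\theta$:

$$
\|\bar D'(\sigma^{1/2}\psi)\|^2\ge\frac14\|(\nabla-i\mathbf A)u\|^2-\frac12\int(B'+1)\,\theta\sigma|\psi|^2.
$$

At fixed $z_1$, this $\mathbf A$ has the form required in Sec. C. The terms containing $\beta$ add up to $\beta(\xi+\theta/2)\sigma|\psi|^2\ge0$, and we discard them. Combining the rest with Eq. (16),

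$$
\mathcal Q_1(\psi)\ge\|\psi\|^2+\sum_{k\ge2}\Big[\frac14\|(\nabla_k-i\mathbf A_k)u_k\|^2-\int W_k\,\sigma_k|\psi|^2\Big], \tag{17}
$$

where

$$
W=\xi\,[2-c(2-\theta)(1-P)]+c(2-\theta)P+(2-\theta/2)\,b+c^2\tau\xi(1+\xi)+\theta.
$$

*Bounding the remaining potential.* The coefficient in square brackets is negative, because $1.2\times1.76\times0.95>2$.

To bound the fourth term, put $y=(1+1/\tau)^{1/3}$, so that $-\ln\sigma\le3b\ln y$. The function $e^{2x}-e^x$ is increasing and convex for $x\ge0$ and vanishes at zero. As $3b\le1$,

$$
\xi(1+\xi)\le3b\,(y^2-y)\le b\,(y^3-1)=b/\tau.
$$

Therefore $W\le(2c+2+c^2)b+\theta=10.64\,b\le\frac{20}9\theta$.

Finally apply Eq. (10) at fixed $z_1$, with $n=N-1$, $h^2=\theta\sigma$ and $\Lambda=20/9$. Here $\int h^2/\pi\le24\varepsilon/5$, and

$$
\frac{3\,(20/9)^2\,(24/5)}{(2-9/80)^2}=19.96\ldots<20.
$$

For all sufficiently large $L$, independently of $N$, Eq. (17) thus gives

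$$
\mathcal Q_1(\psi)\ge(1-20\varepsilon)\|\psi\|^2. \tag{18}
$$

This proves Eq. (5) with $\gamma=1-10(\Gamma-2)$.

### E. Couplings 4 and 6

Let $\Gamma=2m$ with $m=2$ or $3$. Norms and many-particle integrals now use the Gaussian measure $\prod_je^{-|z_j|^2}d^2z_j/\pi$. For a pair $i,j$, put $w=z_{ij}/\sqrt2$ and $Z=(z_i+z_j)/2$. Let $\Pi_{ij}$ project the dependence on $w$ onto $w^{m-2}$.

The pseudopotential $\mathcal V=\sum_{i<j}\Pi_{ij}$ acts on entire functions that are symmetric for $m=2$ and antisymmetric for $m=3$. Its kernel consists of those divisible by $\Delta^m$. Our input is the planar Laughlin gap: for every $N$,

$$
\mathcal V^2\ge\tfrac1{100}\mathcal V. \tag{19}
$$

For $m=3$ this follows from Refs. [14–16], the last of which gives a planar constant above $0.2$. For $m=2$ it follows, with constant $3/250$, from Eq. (29) of Seidel and Tang [17], who refer to their publicly archived proofs.

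*An estimate for one pair.* Fix $Z$ and the other particles, and define

$$
y_l=\sqrt2\,(z_l-Z),\qquad d^{-4}=1+\sum_{l\ne i,j}|y_l|^{-4},\qquad\kappa=1+(d+|w|)^{1-m}.
$$

We claim that

$$
\Big|\int\bar w^{m-2}f\Delta^me^{-|w|^2}d^2w\Big|\le C\int\kappa\,|\nabla_wf|\,|\Delta|^me^{-|w|^2}d^2w. \tag{20}
$$

Write $\Delta^m=w^mG(w)$, where $G\propto\prod_l(1-w^2/y_l^2)^m$. Integration by parts turns the integral on the left into $\int k\,wG\,\bar\partial f\,d^2w$. Here $k=e^{-|w|^2}$ for $m=2$, and $k=(1+|w|^2)e^{-|w|^2}$ for $m=3$.

Choose a cutoff $\chi$ equal to 1 for $|w|\le d/4$ and to 0 for $|w|\ge d/2$, with $|\nabla\chi|\le C/d$. Since $k-1=O(|w|^{2m-2})$, the contribution of $k-\chi$ obeys Eq. (20). It remains to treat $\int\chi\,wG\,\bar\partial f$.

On the disc $|w|\le d/2$ we have

$$
\frac{G'}G=\varsigma w+r(w),\qquad\varsigma=-2m\sum_ly_l^{-2},\qquad|r|\le\frac{8|w|^3}{d^4}.
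$$

The strain $\varsigma$ is not bounded in terms of $d$. Whatever its size, we can write $wG=M'+\rho$ on the disc, with $M$ holomorphic and

$$
|M|\le Cd^2|G|,\qquad|\rho|\le C|w|^3|G|/d^2.
$$

If $|\varsigma|\ge d^{-2}$, take $M=G/\varsigma$ and $\rho=-rG/\varsigma$. Otherwise $|G|$ varies by a bounded factor over the disc, and we take $M=\int_0^ww'G(w')\,dw'$ and $\rho=0$.

The contribution of $\rho$ obeys Eq. (20) because $m\le3$. The contribution of $M'$ is

$$
\int\chi M'\,\bar\partial f=\int M\,(\bar\partial\chi\,\partial f-\partial\chi\,\bar\partial f).
$$

The last integrand is supported where $d/4\le|w|\le d/2$ and is at most $Cd\,|G||\nabla_wf|$. This proves Eq. (20).

*Summing over pairs.* Let $F=f\Delta^m$. By the Landau level gap, the squared distance from $F$ to the entire functions is at most $\sum_j\|\bar\partial_jF\|^2=\frac14\|\Delta^m\nabla f\|^2$. Let $F_1$ be the part of its holomorphic projection orthogonal to $\ker\mathcal V$. By Eq. (9), it suffices to prove

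$$
\|F_1\|\le C\|\Delta^m\nabla f\|. \tag{21}
$$

Equation (19) lets us write $F_1=\mathcal V\phi$, with $T_2\equiv\langle\phi,\mathcal V\phi\rangle\le100\|F_1\|^2$. Put $\Pi_{ij}\phi=c_{ij}w^{m-2}$. Since $\|F_1\|^2=\sum_{i<j}\langle\Pi_{ij}\phi,F\rangle$, Eq. (20) gives

$$
\|F_1\|^2\le C\|\Delta^m\nabla f\|\,X^{1/2},\qquad X=\sum_i\Big\|\sum_{j\ne i}\kappa_{ij}|c_{ij}|\Big\|^2. \tag{22}
$$

We measure the crowding around a pair by

$$
n_{ij}=1+\sum_{l\ne i,j}(1+|z_l-Z|)^{-4},\qquad Y=\sum_{i<j}\int n_{ij}^2|c_{ij}|^2.
$$

For any $a_j\ge0$, Cauchy–Schwarz with weights $e^{-|z_{ij}|}$ gives

$$
\Big(\sum_{j\ne i}a_j\Big)^2\le C\sum_{j\ne i}n_{ij}\,e^{3|w_{ij}|}\,a_j^2. \tag{23}
$$

Apply this to $X$ and integrate over $w$, on which $n_{ij}$, $d$ and $c_{ij}$ do not depend. We have $\int\kappa^2e^{3|w|-|w|^2}d^2w\le Cd^{-q/2}$, with $q=1$ for $m=2$ and $q=4$ for $m=3$. Moreover,

$$
n_{ij}d^{-q/2}\le n_{ij}^2+d^{-q}\le Cn_{ij}^2+\sum_{l\ne i,j:\ |z_l-Z|<1}|z_l-Z|^{-q}.
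$$

The function $c_{ij}$ is entire in $z_l$. For $m=3$ it has a double zero at $z_l=Z$, because $\phi$ is divisible by $z_{ij}z_{il}z_{jl}$. In both cases, Cauchy's estimate for $c_{ij}e^{-\bar Zz_l}$ gives

$$
\int_{|z_l-Z|<1}\frac{|c_{ij}|^2}{|z_l-Z|^{q}}\le C\int_{|z_l-Z|<2}|c_{ij}|^2.
$$

Summing over $l$ and over pairs, we conclude that $X\le CY$.

*Controlling the crowding.* At fixed $Z$, regard $c_{ij}$ as a state of the other $N-2$ particles, with pseudopotential $\mathcal V'$. Let $b_x$ annihilate the normalized coherent orbital at $x$, and put $\nu_x=b_x^\dagger b_x$. The one- and two-particle densities are $\|b_xc_{ij}\|^2/\pi$ and $\|b_xb_yc_{ij}\|^2/\pi^2$.

For fermions $\|b_x\|\le1$. For bosons, two particles in one coherent orbital have zero relative angular momentum, so $\nu_x(\nu_x-1)\le2\mathcal V'$, as noted in Ref. [17]. Thus $\nu_x^2\le1+4\mathcal V'$. Normal ordering also gives $\|b_xb_yc_{ij}\|^2\le2\sup_x\|\nu_xc_{ij}\|^2$.

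In both cases the two densities are at most $C\langle c_{ij},(1+\mathcal V')c_{ij}\rangle$. Since $(1+|x|)^{-4}$ is integrable,

$$
Y\le C(T_2+T_4),\qquad T_4=\sum_{i<j}\langle c_{ij},\mathcal V'c_{ij}\rangle .
$$

Expanding the square gives $\|F_1\|^2=\|\mathcal V\phi\|^2=T_2+T_3+T_4$, where $T_3$ collects the products of pairs that share one particle. Equation (23), with $a_j=|\Pi_{ij}\phi|$, yields

$$
|T_3|\le C\sum_{i<j}\int n_{ij}|c_{ij}|^2\le C\sqrt{T_2Y}.
$$

Therefore $Y\le C\big(\|F_1\|^2+\sqrt{T_2Y}\big)$. As $Y$ is finite and $T_2\le100\|F_1\|^2$, we obtain $X\le CY\le C\|F_1\|^2$. Equation (22) now gives Eq. (21), which completes the proof of Result 2.

### F. Order parameters

Equations (7) and (8) follow by applying Eq. (5) to real and imaginary parts.

For bond order, let $w_6$ be smooth and compactly supported, with $w_6(e^{i\varphi}z)=e^{6i\varphi}w_6(z)$. Normalize by a smoothed coordination number:

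$$
\Psi_6=\sum_j\frac1{n_j}\sum_kw_6(z_{jk}),\qquad n_j=\sum_ke^{-|z_{jk}|}\ge1.
$$

Differentiation gives $|\nabla_k\Psi_6|\le C+C\sum_je^{-|z_{jk}|}/n_j$. The sum of $1/n_j$ over the particles in any unit square is at most $e^{\sqrt2}$. Summing over squares shows that $|\nabla_k\Psi_6|\le C$ in every configuration. Rotation invariance gives $\langle\Psi_6\rangle=0$, so Eq. (5) implies $\langle|\Psi_6|^2\rangle\le CN$.
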